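\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\pub}{\operatorname{pub}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\PrD}{{\textstyle\Pr_{\D}}}

\title{Tight Black-Box Reductions to Dominant-Strategy Mechanisms\\ for Covering Problems with Correlated Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
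\maketitle

\begin{abstract}
We study payment minimization in covering problems where the players' costs are drawn from a correlated distribution. For single-dimensional problems, Minooei and Swamy converted an LP-relative $\rho$-approximation algorithm into a $\rho$-approximation mechanism that is truthful when the other players' reports are consistent with the support. We remove both restrictions: \emph{every} $\rho$-approximation algorithm yields a polytime $\rho$-approximation mechanism that is \emph{dominant-strategy} truthful in expectation. In every dimension, dominant strategies cost nothing extra, which refutes a gap that they suspected.

We then determine how far this reduction extends. In two dimensions it fails: there is a 2-approximable covering problem whose minimum payment cannot be approximated within $2^{\poly(n)}$ unless $\mathit{NP}=\mathit{RP}$. If the distribution is given by an oracle and each player has at most $m$ types, then a polytime single-dimensional reduction must lose a factor $\Omega(m)$, and a factor $m$ suffices. For single-item procurement, quasi-polynomial time gives a $(1+\e)$-approximation in the oracle model.
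\end{abstract}

\section{Introduction}

In a covering mechanism-design problem, a buyer must assemble a feasible collection of objects from $n$ players, who know their own costs and have to be paid. The costs are drawn from a known, possibly correlated, distribution with support $\D$. The \emph{payment-minimization} (PayM) problem asks for an incentive-compatible (IC), individually rational (IR) mechanism of least expected payment. Its algorithmic counterpart, the \emph{cost-minimization} (CM) problem, asks for a cheapest feasible collection when the costs are known.

The best results we know of for PayM are due to Minooei and Swamy~\cite{MS}. They work with \emph{support-based IC}, which protects a truthful player only if the other players' reports can be completed to a point of $\D$. Under this notion they reduce PayM to CM, given either an exact algorithm or, for single-dimensional problems, an approximation algorithm whose guarantee is relative to an LP-relaxation. They obtain dominant-strategy IC (DSIC) only in one dimension and in time exponential in $n$. They suspect that DSIC mechanisms must sometimes pay more. They also ask whether polynomially many type profiles suffice to construct a DSIC mechanism, and whether the running time can be polynomial in the sizes of the marginal supports instead of $|\D|$.

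\paragraph{Our contributions.}
We settle these three questions in the model of~\cite{MS}. As there, incentives are measured in expectation over the mechanism's coins.

First, there is no gap. In any dimension, an LP on at most $n|\D|^2$ type profiles describes the optimal support-based mechanism, and each of its solutions can be turned into a DSIC mechanism at no extra cost (Theorem~\ref{extend}). Our main result is that for single-dimensional problems, \emph{any} $\rho$-approximation algorithm for CM gives a polytime $\rho$-approximation DSIC mechanism (Theorem~\ref{main}). The factor $\rho$ is best possible. Table~\ref{apps} lists some applications.

One would like the same statement in every dimension. It holds for exact and for Lagrangian-multiplier-preserving algorithms (Theorem~\ref{lmp}), but we show that it is false in general. With two objects per player, a set-cover problem that has an LP-relative 2-approximation admits no $2^{\poly(n)}$-approximation mechanism unless $\mathit{NP}=\mathit{RP}$ (Theorem~\ref{hard}).

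One would also like to avoid reading all of $\D$. Suppose the distribution is given by an oracle, and each marginal has support size at most $m$. For single-dimensional problems we obtain an $m\rho$-approximation in polynomial time (Theorem~\ref{upper}). We prove unconditionally that every polytime black-box reduction loses $\Omega(m)$, even with an exact CM algorithm, and that shortest-path procurement loses $\Omega(m/\log m)$ (Theorem~\ref{lower} and Corollary~\ref{theta}). In contrast, for single-item procurement, vertex cover and set cover, quasi-polynomial time recovers the LP-relative guarantees up to a factor $1+\e$ (Theorem~\ref{qptas}). We do not know whether single-item procurement has a polytime constant-factor approximation in this model.

\paragraph{Our techniques.}
The model lets the buyer acquire more than he needs, and we use this twice. If the reports of the other players are inconsistent with $\D$, we offer a player a high price for all his objects. This restores feasibility and never happens on $\D$. We also let the LP buy a superset of the solution it selects. The dual separation problem then has nonnegative costs, which removes the obstacle that led~\cite{MS} to LP-relative algorithms. Both arguments need this free disposal, and we make no claim about a buyer who is forbidden to acquire redundant objects.

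The hardness result uses the incentive constraints of a two-dimensional player to cap the probability of buying an object. The oracle lower bound hides a cheap solution by recursive secret sharing.

\paragraph{Other related work.}
Our LP is a variant of those of Dobzinski, Fu and Kleinberg~\cite{DFK} for revenue maximization and of~\cite{MS}. Solving an LP with an approximate dual separation oracle is a standard method~\cite{CV,JMS,LS}. Daskalakis and Weinberg~\cite{DW} use bi-criterion algorithms in a related way for Bayesian IC mechanisms. Cai, Daskalakis and Weinberg~\cite{CDW} derive hardness of revenue maximization from differences of valuations; our hardness proof uses a difference of additive costs.

The oracle model comes from~\cite{RS,DFK}. For selling one item, lookahead auctions achieve a constant factor in this model~\cite{Ronen,DFK}, but they fail for procurement~\cite{MS}. Loiseau, Mauras and Xu~\cite{LMX} prove query lower bounds for a different problem, the worst-case efficiency of auctions with interdependent values. Our lower bound uses the secret-sharing schemes of~\cite{Shamir,FY}. Our quasi-polynomial mechanism adapts parallel and distributed algorithms for covering LPs~\cite{LN,Young,KMW}, simulated locally as in~\cite{PR}.

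\section{Preliminaries}\label{prelim}

\paragraph{Covering problems.}
Player $i\in[n]$ owns a set $\T_i$ of objects. These sets are disjoint and have union $\T$. The \emph{dimension} is $\max_i|\T_i|$. The type of $i$ is a vector $c_i\in\R_+^{\T_i}$. We identify $\w\subseteq\T$ with its characteristic vector, and write $c_i(x)=\sum_{v\in\T_i}c_{i,v}x_v$ and $c(x)=\sum_ic_i(x)$ for $x\in\R^\T$.

The buyer has a public cost $\pub(\w)\in[0,\infty]$, and $\Om=\{\w:\pub(\w)<\infty\}$ is the set of feasible allocations. As in~\cite{MS}, adding objects never increases $\pub$, and the problem is \emph{monopoly-free}: $\T\setminus\T_i\in\Om$ for all $i$. All data are rational, and on $\Om$ the function $\pub$ can be evaluated in polynomial time.

\paragraph{The Bayesian setting.}
The type profile $c$ has probability $\PrD(c)$, and the support $\D$ is finite. Until Section~\ref{oracle}, the distribution is listed in the input. Let $\D_i$ and $\D_{-i}$ be the projections of $\D$ to player $i$ and to the other players. Player $i$ is \emph{anchored} at a profile $c$ if $c_{-i}\in\D_{-i}$. A \emph{line} of $i$ is a set $\D_i\times\{c_{-i}\}$ with $c_{-i}\in\D_{-i}$. Let $\cE$ be the union of the lines of all players. Then $\D\subseteq\cE\subseteq\prod_i\D_i$ and $|\cE|\le n|\D|^2$.

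\paragraph{Solution concepts.}
A mechanism maps each reported profile $c$ to a random allocation in $\Om$ and to payments. Let $x_v(c)$ be the probability that $v$ is bought, and let $p_i(c)$ be the expected payment to $i$.

\begin{definition}
Consider the conditions
\[
p_i(c)-c_i(x(c))\ \ge\ \max\bigl\{0,\ p_i(c_i',c_{-i})-c_i(x(c'_i,c_{-i}))\bigr\}
\qquad\text{for all }i\text{ and all }c_i,c'_i\in\R_+^{\T_i}.
\]
A mechanism is \emph{support-based} if they hold for all $c_{-i}\in\D_{-i}$. It is \emph{DSIC} if they hold for all $c_{-i}$.
\end{definition}

Thus both terms include IR. In the DSIC mechanisms we construct, a truthful player has nonnegative utility with probability 1.

\paragraph{Optimization problems.}
Given $\kappa\ge0$, the \emph{disutility} of an outcome is the total payment plus $\kappa\pub(\w)$. Let $O^*$ be the infimum of the expected disutility over support-based mechanisms. A \emph{$\rho$-approximation mechanism} has expected disutility at most $\rho O^*$.

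The CM problem is to minimize $c(\w)+\pub(\w)$. For rational $\alpha,\beta\ge1$, an \emph{$(\alpha,\beta)$-algorithm} is a deterministic polytime algorithm that, for every $c\ge0$, returns $\w\in\Om$ with
\[
c(\w)/\alpha+\pub(\w)/\beta\ \le\ \min_{\w'\in\Om}\bigl(c(\w')+\pub(\w')\bigr).
\]
A $\rho$-approximation algorithm is a $(\rho,\rho)$-algorithm. A $(1,\rho)$-algorithm is called \emph{Lagrangian-multiplier-preserving} (LMP). The same guarantee is available with $\pub$ replaced by $\pi\cdot\pub$, for any $\pi\ge0$. For $\pi>0$, run the algorithm on $c/\pi$. For $\pi=0$, run it on $\Gamma c$ with $\Gamma>NU$, where $U\ge\max_{\Om}\pub$ and $N$ is a common denominator of the entries of $c$ and $c/\alpha$.

\section{An LP for dominant-strategy mechanisms}\label{lp}

For $c\in\cE$, the LP below selects a distribution $\lambda_c$ over $\Om$ and purchase probabilities $x_c$ that dominate its marginals. It has a payment $p_{i,c}$ for each player anchored at $c$.
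\begin{alignat}{2}
\min\quad&\sum_{c\in\D}\PrD(c)\Bigl(\sum_ip_{i,c}+\kappa\sum_{\w\in\Om}\lambda_{c,\w}\pub(\w)\Bigr)&&\tag{P}\label{P}\\
\text{s.t.}\quad&\textstyle\sum_\w\lambda_{c,\w}=1&\quad&\forall c\in\cE\label{sum}\\
&\textstyle\sum_{\w\ni v}\lambda_{c,\w}\le x_{c,v}&&\forall c\in\cE,\ v\in\T\label{dom}\\
&p_{i,c}-c_i(x_c)\ge p_{i,c'}-c_i(x_{c'})&&\forall i,\ \forall c,c'\text{ on a common line of }i\label{ic}\\
&p_{i,c}-c_i(x_c)\ge0&&\forall i,\ \forall c\text{ on a line of }i\label{ir}\\
&x\le1,\qquad \lambda,x,p\ge0.&&\notag
\end{alignat}
Let $\OPT$ be its optimal value. Restricting a support-based mechanism to $\cE$ gives a feasible solution, so $\OPT\le O^*$.

\begin{theorem}\label{extend}
Every feasible solution to \eqref{P} yields a DSIC mechanism whose expected disutility is at most the value of the solution. The mechanism is efficient if $\lambda$ has polynomial support.
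\end{theorem}

\begin{proof}
For $c\in\cE$, draw $\w$ from $\lambda_c$, and add each missing object $v$ independently with the probability that raises its marginal to $x_{c,v}$. This gives a distribution $\mu_c$ over $\Om$ with marginals $x_c$, and it does not increase the expected value of $\pub$. Let $M=\max_j\max_{c_j\in\D_j}c_j(\T_j)$.

On input $c$, each player $i$ faces a menu of pairs (purchase probabilities on $\T_i$, expected payment). The menu always contains the null option $(0,0)$.
\begin{itemize}
\item If $i$ is anchored at $c$, the menu also contains $(x_{c'}|_{\T_i},p_{i,c'})$ for every $c'\in\D_i\times\{c_{-i}\}$. If $c_i\in\D_i$, he receives the option indexed by $c$, which is a best option by \eqref{ic} and \eqref{ir}. Otherwise he receives any best option.
\item If $i$ is not anchored, his other option is to supply all of $\T_i$ at the price
\[
\tau_i=\max\bigl\{M,\ \max_{j\ne i}c_j(\T_j)\bigr\}.
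\]
He receives this option exactly when $c_i(\T_i)\le\tau_i$.
\end{itemize}
The menu depends only on $c_{-i}$, and $i$ receives a best option for his report. So the mechanism is DSIC, provided that the options can be realized by a feasible allocation. There are three cases.

\emph{Case 1: $c\in\cE$.} Draw $\w$ from $\mu_c$, and let each anchored player $i$ supply $\w\cap\T_i$. Every other player $j$ has $c_j\in\D_j$, so he supplies $\T_j$. The allocation contains $\w$ and is feasible.

\emph{Case 2: $c\notin\cE$ and some player $i$ is anchored.} Then $c_i\notin\D_i$, so nobody else is anchored. Each $j\ne i$ has $c_j\in\D_j$ and supplies $\T_j$. The allocation contains $\T\setminus\T_i$, so it is feasible however we realize the marginals of $i$.

\emph{Case 3: nobody is anchored.} A player $i$ receives the null option only if $c_i(\T_i)>c_j(\T_j)$ for all $j\ne i$. There is at most one such player, so the allocation is again feasible.

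For $c\in\D$ all players are anchored, so the outcome is $\mu_c$ with payments $p_{i,c}$. This gives the bound on the disutility. Finally, if $i$ receives the option $(x,p)$ and $\w$ is bought, we pay him $c_i(\w)+p-c_i(x)$. This has expectation $p$ and is always at least $c_i(\w)$.
\end{proof}

\begin{corollary}
In every dimension, $O^*=\OPT$, and this value is attained by a DSIC mechanism.
\end{corollary}

The mechanisms behind Table~1 of~\cite{MS} are built from LP solutions that restrict to solutions of \eqref{P}. So all the guarantees in that table hold for DSIC mechanisms, in polynomial time.

\paragraph{Using approximation algorithms.}
Let $\mathrm P(\alpha,\beta)$ be the LP obtained from \eqref{P} by replacing $x_{c,v}$ with $\alpha x_{c,v}$ in \eqref{dom}, and $\kappa$ with $\kappa/\beta$ in the objective.

\begin{lemma}\label{solve}
Given an $(\alpha,\beta)$-algorithm, we can efficiently find a solution to $\mathrm P(\alpha,\beta)$ that has polynomial support and value at most $\OPT$.
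\end{lemma}

\begin{proof}
Let $\xi=(x,p)$. Write \eqref{ic}, \eqref{ir} and $x\le1$ as $A\xi\ge b$. Write the payment term of the objective as $f^T\xi$, and let $\pi_c=\kappa\PrD(c)$. After dividing the modified constraints \eqref{dom} by $\alpha$, the dual of $\mathrm P(\alpha,\beta)$ is
\begin{align}
\max\quad&b^T\eta+\textstyle\sum_c\gamma_c\qquad\text{s.t.}\qquad A^T\eta+(y,0)\le f,\qquad\eta,y\ge0,\notag\\
&\gamma_c\le y_c(\w)/\alpha+\pi_c\pub(\w)/\beta\qquad\forall c\in\cE,\ \w\in\Om.\label{dualc}
\end{align}
Fix a target $g$, add the constraint that the objective is at least $g$, and run the ellipsoid method~\cite{GLS}. At a query point, first check the constraints other than \eqref{dualc}. If they hold, then $y\ge0$. For each $c$, run the algorithm with costs $y_c$ and public cost $\pi_c\pub$, obtaining $\w^c$. If \eqref{dualc} fails for some pair $(c,\w^c)$, return that constraint. Otherwise
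\[
\gamma_c\le y_c(\w^c)/\alpha+\pi_c\pub(\w^c)/\beta\le\min_{\w\in\Om}\bigl(y_c(\w)+\pi_c\pub(\w)\bigr)\qquad\forall c\in\cE.
\]
The query point is then feasible for the dual of \eqref{P}, and we stop with the conclusion $g\le\OPT$.

If we never stop in this way, the method finds polynomially many constraints \eqref{dualc} under which the dual value $g$ is unattainable. The origin is dual feasible. Hence $\mathrm P(\alpha,\beta)$, restricted to the corresponding variables $\lambda_{c,\w}$, has optimal value less than $g$.

The number of rows is polynomial and all entries have polynomial size. So $\OPT$ and the optimal values of all such restrictions have denominators at most some $N$ with $\log N$ polynomial. We do a binary search on $g$. Initially, $0\le\OPT$, and the restriction to $\w=\T$ has value at most $nM+\kappa\pub(\T)$. The search ends with a restriction whose optimal value is less than $\OPT+N^{-2}$, and therefore at most $\OPT$. We solve this restriction.
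\end{proof}

\section{Single-dimensional problems}\label{single}

Here each player has one object, which we identify with him. We use the discrete form of Myerson's payment formula~\cite{Myerson}. Fix a line of $i$, and index its profiles by the values $\theta_1<\dots<\theta_k$ of $\D_i$. For $x=(x^1,\dots,x^k)$, put $x^{k+1}=0$ and
\begin{equation}\label{pay}
P^j(x)=\theta_jx^j+\sum_{l>j}(\theta_l-\theta_{l-1})x^l=\sum_{l\ge j}\theta_l(x^l-x^{l+1}).
\end{equation}
The first expression shows that $P^j$ is linear with nonnegative coefficients.

\begin{lemma}\label{myerson}
If $(x^j,p^j)_j$ satisfies \eqref{ic} and \eqref{ir} on the line, then $x$ is nonincreasing and $p^j\ge P^j(x)$. Conversely, if $x\in[0,1]^k$ is nonincreasing, then $(x^j,P^j(x))_j$ satisfies \eqref{ic} and \eqref{ir}.
\end{lemma}

\begin{proof}
Adding the two constraints \eqref{ic} between a pair of types gives monotonicity. The utilities $u^j=p^j-\theta_jx^j$ satisfy $u^k\ge0$ and $u^j\ge u^{j+1}+(\theta_{j+1}-\theta_j)x^{j+1}$, which gives $p^j\ge P^j(x)$. For the converse, $(x,P(x))$ is the result of posting the price $\theta_l$ with probability $x^l-x^{l+1}$.
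\end{proof}

\begin{theorem}\label{main}
Every $\rho$-approximation algorithm for a single-dimensional CM problem yields a polytime $\rho$-approximation DSIC mechanism for the PayM problem.
\end{theorem}

\begin{proof}
Let $(\lambda,x,p)$ be the solution to $\mathrm P(\rho,\rho)$ given by Lemma~\ref{solve}. Put $\tilde x_{c,i}=\min(1,\rho x_{c,i})$. Then $(\lambda,\tilde x)$ satisfies \eqref{sum} and \eqref{dom}. On each line, $x$ is nonincreasing, and hence so is $\tilde x$. Define the payments on the line by $\tilde p^j=P^j(\tilde x)$. By Lemma~\ref{myerson}, $(\lambda,\tilde x,\tilde p)$ is feasible for \eqref{P}, and
\[
\tilde p^j\le\rho P^j(x)\le\rho p^j.
\]
Its value in \eqref{P} is thus at most $\rho$ times the value of $(\lambda,x,p)$ in $\mathrm P(\rho,\rho)$, so at most $\rho\,\OPT$. Now apply Theorem~\ref{extend}.
\end{proof}

The factor cannot be improved. If $\D=\{c\}$ and $\kappa=1$, then $O^*$ is the optimal CM value. By IR, a $\rho$-approximation mechanism is then a randomized $\rho$-approximation algorithm for that monopoly-free instance.

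\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Problem}&\textbf{Support-based~\cite{MS}}&\textbf{DSIC (this paper)}\\\hline
Single-item and multi-item procurement&1&1\\
Vertex cover, Steiner forest&2&2\\
Set cover&logarithmic&logarithmic\\
Planar vertex cover&2&$1+\e$, using~\cite{Baker}\\
Steiner tree&2&$\ln4+\e$, using~\cite{BGRS}\\
Minimum knapsack&--&$1+\e$, using its FPTAS\\
Multidimensional metric facility location&2&2, using~\cite{Jain}\\\hline
\end{tabular}
\caption{Polytime guarantees from Theorems~\ref{main} and~\ref{lmp}.}\label{apps}
\end{table}

\section{Multidimensional problems}\label{multi}

\begin{theorem}\label{lmp}
In any dimension, an LMP $\rho$-approximation algorithm for the CM problem yields a polytime $\rho$-approximation DSIC mechanism. In particular, an exact algorithm yields an optimal DSIC mechanism.
\end{theorem}

\begin{proof}
The LP $\mathrm P(1,\rho)$ has the same constraints as \eqref{P}, and its objective is at least $1/\rho$ times that of \eqref{P}. Apply Lemma~\ref{solve} and Theorem~\ref{extend}.
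\end{proof}

Ordinary approximation algorithms do not suffice. Consider vertex cover with an additional \emph{universal} object that covers all edges, and with \emph{idle} objects that cover nothing. This is a set-cover problem in which each item lies in three sets, and $\pub$ is zero on $\Om$. Taking the cheaper of the universal object and an LP-rounded vertex cover is an LP-relative 2-approximation.

\begin{theorem}\label{hard}
Fix $k\ge1$. Unless $\mathit{NP}=\mathit{RP}$, this problem has no polytime $2^{n^k}$-approximation support-based mechanism, even in dimension two.
\end{theorem}

\begin{proof}
We reduce from 3-coloring a graph $G$. Let $H$ have vertex set $V=V(G)\times\Z_3$. Join $(a,j)$ to $(a,j')$ for $j\ne j'$, and join $(a,j)$ to $(b,j)$ for $ab\in E(G)$. Let $h=|V|$. Every vertex cover of $H$ has size at least $2h/3$, and the complement of a cover of this size is a proper 3-coloring of $G$. Conversely, the three cyclic shifts of a proper coloring give three covers, and each vertex lies in exactly two of them.

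The items are the edges of $H$. Each $v\in V$ is a player who owns the vertex $v$ and one idle object. One more player, $s$, owns the universal object. The instance is monopoly-free. Let $R=2^{n^k}$ and $\delta=1/(4Rh^2)$. A vertex player has two types, written as (cost of the vertex, cost of the idle object):
\[
A=(1,0),\qquad B=(0,\tfrac23).
\]
Let $c^*$ be the profile in which all vertex players have type $A$ and $s$ has cost $\delta$. Obtain $c^v$ from $c^*$ by changing the type of $v$ to $B$, and obtain $c^s$ by changing the cost of $s$ to $0$. Each $c^v$ has probability $\delta$, and $c^s$ has probability $1-h\delta\ge\frac12$. Every player is anchored at $c^*$.

Suppose that $G$ is 3-colorable. We first show that $O^*\le h\delta^2$. At $c^*$, buy one of the three covers uniformly at random, together with all idle objects, and pay each vertex player $\frac23$. At every other profile of $\cE$, buy only from $s$. Pay $s$ nothing on his line through $c^*$, and pay him $\delta$ on his other lines. On the line of $v$ through $c^*$, the option at $c^*$ gives utility zero to both $A$ and $B$, and the other option is null. On the other lines of $v$, both options are null. Player $s$ faces a posted price on each of his lines. So this is a solution to \eqref{P}, and its value is $h\delta^2$.

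Now consider an $R$-approximation mechanism, and let $x=x(c^*)$. By IR, $p_v(c^*)\ge x_v$. Type $B$ could report $A$, so $p_v(c^v)\ge\max(0,x_v-\frac23)$. Similarly, $p_s(c^s)\ge p_s(c^*)\ge\delta x_s$. All expected payments on $\D$ are nonnegative, so
\[
\delta\sum_{v\in V}\max(0,x_v-\tfrac23)+\tfrac12\delta x_s\ \le\ Rh\delta^2.
\]
Let $\w$ be the allocation at $c^*$, and let $Z=|\w\cap V|+h\cdot\mathbf 1[s\in\w]$. The integer $Z$ is always at least $2h/3$. The last inequality gives
\[
\mathrm E[Z]\le\tfrac23h+2Rh^2\delta=\tfrac23h+\tfrac12.
\]
Hence, with probability at least $\frac12$, the set $\w\cap V$ is a vertex cover of size $2h/3$. Running the mechanism on $c^*$ and checking its output is therefore an $\mathit{RP}$ algorithm for 3-colorability.
\end{proof}

\section{Extensions: distributions given by an oracle}\label{oracle}

In this section the problem is single-dimensional. The mechanism is given the sets $\D_i$, each of size at most $m$. In one oracle call it may evaluate $\PrD(c)$ at a profile of its choice or draw a sample. The conditional distribution of $k$ players, given the types of all the others, then takes at most $m^k$ calls. Polynomial time means polynomial in $n$, $m$, the description of the covering problem, and the bit lengths of costs and probabilities.

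On input $c$, the mechanism of Theorem~\ref{extend} reads the LP solution only at $c$ and on the lines through $c$. Whether a player is anchored can be tested with $m$ calls. So it suffices to fix a good solution to \eqref{P} and to evaluate it at $O(nm)$ given profiles.

\subsection{The optimal loss in polynomial time}

For $c\in\cE$, let
\[
w_i(c)=c_i\sum_{\theta\in\D_i:\ \theta\le c_i}\PrD(\theta,c_{-i}).
\]
This is the contribution to the expected payment of posting the price $c_i$ on the line of $i$ through $c$. It is zero if $i$ is not anchored.

\begin{theorem}\label{upper}
A $\rho$-approximation algorithm for the CM problem yields a deterministic polytime $m\rho$-approximation DSIC mechanism in the oracle model.
\end{theorem}

\begin{proof}
For $c\in\cE$, let $\w^c$ be the output of the algorithm for the costs $w_i(c)$ and the public cost $\pi_c\pub$, where $\pi_c=\kappa\PrD(c)$. On each line of $i$, post the largest price $c_i$ such that $c$ is on the line and $i\in\w^c$. Post nothing if there is no such $c$. Set $x_{c,i}=1$ if $i$ accepts or is not anchored, and $x_{c,i}=0$ otherwise. Set $\lambda_{c,\w^c}=1$. This is an integral solution to \eqref{P}, and it can be evaluated at any profile in polynomial time.

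Let $(\lambda^*,x^*,p^*)$ be optimal. The value of our solution is at most
\[
\sum_{c\in\cE}\Bigl(\sum_{i\in\w^c}w_i(c)+\pi_c\pub(\w^c)\Bigr)\le\rho\sum_{c\in\cE}\Bigl(\sum_iw_i(c)x^*_{c,i}+\pi_c\sum_\w\lambda^*_{c,\w}\pub(\w)\Bigr).
\]
By Lemma~\ref{myerson} and \eqref{pay}, every type $\theta\le c_i$ on the line of $i$ through $c$ is paid at least $c_ix^*_{c,i}$. So $w_i(c)x^*_{c,i}$ is at most the contribution of this line to $\OPT$. A line has at most $m$ profiles, so the right side is at most $m\rho\,\OPT$.
\end{proof}

\begin{theorem}\label{lower}
Let $K\ge1$ and $m=q+1$. In each case below, there is a single-dimensional problem with $\pub\in\{0,\infty\}$ for which every support-based mechanism that makes fewer than $Q$ oracle calls per run has approximation ratio at least $R$. The mechanism's computation is unrestricted.
\begin{enumerate}
\item[(a)] Any $q\ge2$, directed shortest path with $n=Kq^2+q+1$ edges, $Q=2^K$, and $R=q/(8K)$.
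\item[(b)] Any prime $q\ge12$, a problem with $n\le Kq^3$ players, $Q=(q/12)^K$, and $R=q/(24K)$.
\end{enumerate}
\end{theorem}

The probabilities in these instances have $O(n\log q)$ bits. So a polytime mechanism makes at most $(nm)^C$ calls on them, for some constant $C$. Taking $K=4C+1$ in (b) and $K=O(\log m)$ in (a), with $q$ large, gives the following.

\begin{corollary}\label{theta}
In the oracle model, the best ratio of a polytime reduction from single-dimensional PayM to exact CM is $\Theta(m)$. For shortest paths, every polytime support-based mechanism has ratio $\Omega(m/\log m)$.
\end{corollary}

We prove both parts of Theorem~\ref{lower} by one construction.

\paragraph{A code.}
We use a set $\cW$ of $t\times d$ arrays over $\Z_q$, called \emph{words}, and a surjection $\dec:\cW\to\Z_q^t$. Let $\nu=td$. We need two properties, with parameters $\gamma\le1$ and $h$.
\begin{enumerate}
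\item[(C1)] Words with different decodings differ in at least $\gamma\nu$ positions.
\item[(C2)] If $W$ is uniform in $\dec^{-1}(u)$, then the joint law of any $h$ rows of $W$ does not depend on $u$.
\end{enumerate}
For (a), take $t=d=1$, $\cW=\Z_q$ and $\dec$ the identity. Then $\gamma=1$ and $h=0$.

For (b), take $h=\lfloor q/12\rfloor$, $t=3h$ and $d=3$, and fix $4t$ distinct points of $\Z_q$. A word lists the values of a polynomial of degree less than $2t$ at the first $3t$ points. Its decoding lists the values at the other $t$ points. Distinct polynomials agree at fewer than $2t$ points, so (C1) holds with $\gamma=\frac13$. Any $2t$ values of a uniformly random such polynomial are independent, which gives (C2).

It suffices to prove the theorem with $Q=(h+2)^K$ and $R=\gamma q/(8K)$.

\paragraph{The covering problem.}
There are three kinds of players:
\begin{itemize}
\item a \emph{bypass} player $s$;
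\item an \emph{entry} player $(j,a)$ for all $j\in[t]$ and $a\in\Z_q$;
\item a \emph{layer} player $(k,j,l,a,b)$ for all $k\in[K]$, $j\in[t]$, $l\in[d]$ and $a,b\in\Z_q$.
\end{itemize}
A \emph{route} consists of a state $u_0\in\Z_q^t$ and words $W_1,\dots,W_K$. Its later states are $u_k=\dec(W_k)$. The route \emph{uses} the players $(j,u_{0,j})$ and $(k,j,l,u_{k-1,j},W_k[j,l])$, for all $k,j,l$. A set is feasible if it contains $s$ or all the players used by some route. This problem is monopoly-free and has $n=K\nu q^2+tq+1$. In case (a), the routes are the source--sink paths of a layered multigraph, and $s$ is a direct edge from the source to the sink.

\paragraph{Hidden routes.}
A \emph{grid point} $g$ assigns an element $g_i\in\{0,\dots,q-1\}$ to each layer player $i$. Let $G$ be the number of grid points. Write $g^k$ for the coordinates in layer $k$, divided into $t$ rows according to $j$. Write $g^{>k}=(g^{k+1},\dots,g^K)$.

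We assign a random route to every $g$, in such a way that $u_k(g)$ depends only on $g^{>k}$. Choose the \emph{secret} $u_K$ uniformly in $\Z_q^t$. For $k=K,\dots,1$ and each value $\sigma$ of $g^{>k}$, make the following fresh random choices. Choose $W_k(\sigma)$ uniformly in $\dec^{-1}(u_k(\sigma))$. For each $j$, choose a uniformly random function $r_{k,\sigma,j}$ from the rows of $g^k$ other than $j$ to $\Z_q$. Then set
\begin{equation}\label{state}
u_{k-1,j}(g)=r_{k,\sigma,j}(g^k\text{ without row }j)+\sum_{l\in[d]}\ \sum_{a\in\Z_q}\ \sum_{b\ne W_k(\sigma)[j,l]}g_{(k,j,l,a,b)}\pmod q.
\end{equation}
A player is \emph{true} at $g$ if the route of $g$ uses him. The following players are \emph{wrong} at $g$: the bypass player, the entry players that are not true, and the players $(k,j,l,u_{k-1,j}(g),b)$ with $b\ne W_k(g^{>k})[j,l]$.

Suppose we vary only the coordinate of the player $(k,j,l,a,b)$. Then $W_k$ does not change. By \eqref{state}, $u_{k-1,j}$ is constant if $b=W_k[j,l]$, and takes every value once otherwise. Hence:
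\begin{itemize}
\item[($*$)] Among $q$ grid points that differ only in the coordinate of a layer player, that player is true at all or at none, and is wrong at no more than one.
\end{itemize}

\begin{lemma}\label{secret}
For any set $S$ of fewer than $(h+2)^K$ grid points, $(u_0(g))_{g\in S}$ is independent of $u_K$.
\end{lemma}

\begin{proof}
We show the following by induction on $k$. If $|S|<(h+2)^k$ and all $g\in S$ have $g^{>k}=\sigma$, then the law of $u_0|_S$ given $u_k(\sigma)=u$ does not depend on $u$. For $k=0$, the set $S$ is empty.

For $k\ge1$, partition $S$ according to the value $y$ of $g^k$. Different parts use different random choices below layer $k$. So, given the states $u_{k-1}(y,\sigma)$, the restrictions of $u_0$ to the parts are independent, and each has a law determined by its own state. By induction, this law does not depend on the state if the part has fewer than $(h+2)^{k-1}$ points. Let $Y$ index the remaining parts. Then $|Y|\le h+1$, and it suffices to show that the law of $(u_{k-1}(y,\sigma))_{y\in Y}$ does not depend on $u$.

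Call a row $j$ \emph{exposed} if two members of $Y$ differ only in row $j$. Choose one such pair for each exposed row. These pairs form a forest on $Y$, since along a cycle some row would change exactly once. So at most $h$ rows are exposed. If $j$ is not exposed, then \eqref{state} evaluates $r_{k,\sigma,j}$ at distinct arguments. The values $u_{k-1,j}(y,\sigma)$, $y\in Y$, are then uniform and independent of $W_k(\sigma)$ and of the other rows. The values for the exposed rows depend on $W_k(\sigma)$ only through those rows. Now apply (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\delta=1/(2tq^2)$. In the profile $c(g)$, a layer player $i$ has cost $1+g_i/q$, each entry player has cost $1$, and $s$ has cost $\delta$. An \emph{$i$-deviation} is a profile $(0,c_{-i}(g))$. For a layer player, $q$ grid points give the same deviation. We assign the following masses:
\begin{itemize}
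\item $\delta$ to each $c(g)$;
\item $1$ to each deviation of a layer player;
\item $\nu$ to the deviation of an entry player who is wrong at $g$, and $0$ if he is true;
\item $\nu/\delta$ to each deviation of $s$.
\end{itemize}
The distribution is obtained by dividing by the total mass $Z$. Neither $Z$ nor the sets $\D_i$ depend on the hidden routes, and $|\D_i|\le q+1$.

\emph{The optimum is small.} On a line of $s$, post the price $\delta$ if some other player has cost zero, and the price $0$ otherwise. On a line of $i\ne s$, post the price $2$ if the line passes through some $c(g)$ at which $i$ is true, and post nothing otherwise. As before, players who are not anchored are bought. At a profile of $\cE$ with a zero entry, $s$ is bought. At $c(g)$, the route of $g$ is bought. So this gives a solution to \eqref{P}.

By ($*$), a price is posted on $K\nu G/q$ lines of layer players, each of mass $1+q\delta$. A price is posted on $tG$ lines of entry players, each of mass $\delta$. The deviations of players other than $s$ have total mass $G\nu(Kq+t(q-1))$. Therefore
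\begin{equation}\label{optsmall}
Z\cdot O^*\le\frac{2K\nu G}{q}+\delta G\,(2K\nu+2t+K\nu q+\nu tq)\le\frac{2K\nu G}q+4tq\,\delta K\nu G=\frac{4K\nu G}{q}.
\end{equation}

\emph{Wrong players are expensive.} Give weight $1$ to each layer player and weight $\nu$ to each other player. Let $i$ be wrong at $g$. By IC and IR, his expected payment at $(0,c_{-i}(g))$ is at least $p_i(c(g))\ge c_i(g)\,x_i(c(g))$. The mass of this deviation times $c_i(g)$ is at least the weight of $i$. By ($*$), no deviation is counted for two grid points. Hence $Z$ times the expected payment is at least
\[
\sum_g\mathrm E\bigl[\text{total weight of the wrong players bought at }c(g)\bigr].
\]

\emph{The mechanism buys wrong players.} From the allocation at $c(g)$ we form a guess of $u_K$. If $s$ is bought, guess $0$. Otherwise, take the first route contained in the allocation, in some fixed order, and guess its last state.

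We claim that an incorrect guess implies wrong weight at least $\gamma\nu$. This is clear if $s$ is bought. Otherwise, let $k$ be the first index at which the state of the chosen route differs from $u_k(g)$. If $k=0$, a wrong entry player is bought. If $k\ge1$, the states at $k-1$ agree and the $k$th words have different decodings. By (C1), at least $\gamma\nu$ wrong layer players are bought.

Each oracle call can be simulated with at most one evaluation of $u_0$. This is clear for $\PrD(c)$. For a sample, the only masses that depend on the routes are those of entry deviations, and they sum to $\nu t(q-1)$ for every $g$. So we can choose $g$ first and then evaluate $u_0(g)$.

Fix $g$ and the coins of the mechanism and of the simulation. A given transcript occurs exactly when $u_0$ takes prescribed values on a prescribed set of fewer than $(h+2)^K$ points. By Lemma~\ref{secret}, the transcript is independent of $u_K$. So the guess is incorrect with probability $1-q^{-t}\ge\frac12$.

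Averaging over the hidden routes, there is a distribution for which $Z$ times the expected payment is at least $\gamma\nu G/2$. Comparing with \eqref{optsmall} gives the ratio $\gamma q/(8K)$.
\end{proof}

\subsection{Set cover in quasi-polynomial time}

The picture changes when the covering constraints are listed explicitly. The next lemma is a variant of the algorithms in~\cite{LN,Young,KMW}. We prove it in Appendix~\ref{app}, because we need a bound that does not depend on the ratio of the weights.

\begin{lemma}\label{local}
Consider a weighted set-cover instance in which set sizes and element frequencies are at most $\Delta\ge2$, and let $0<\e\le1$. There is a deterministic distributed algorithm on the incidence graph that computes a $(1+\e)$-approximate fractional cover in $O(\e^{-4}\log^3(\Delta/\e))$ rounds, with polynomial work per node and round.
\end{lemma}

\begin{theorem}\label{qptas}
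Suppose the players are sets that must cover a ground set $J$, and we have a $\rho$-approximation algorithm relative to the standard set-cover LP. Let $\Delta=m(n+|J|)$. In the oracle model there is a $(1+\e)\rho$-approximation DSIC mechanism that runs in time $\Delta^{O(\e^{-4}\log^3(\Delta/\e))}$ times a polynomial in the bit lengths. In particular, the ratio is $1+\e$ for single-item procurement, $2(1+\e)$ for vertex cover, and logarithmic in $|J|$ for set cover.
\end{theorem}

\begin{proof}
We define an auxiliary set-cover instance. Its elements are the pairs $(c,e)\in\cE\times J$ such that every player covering $e$ is anchored at $c$. It has a set for each line $L$, say of player $i$, and each $\theta\in\D_i$. This set has weight $w_i(\theta,c_{-i})$, where $L=\D_i\times\{c_{-i}\}$. It contains the elements $(c,e)$ such that $c\in L$, $c_i\le\theta$, and $i$ covers $e$. Sizes and frequencies are at most $\Delta$.

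From an optimal solution to \eqref{P}, put $z_{L,\theta_l}=x^l-x^{l+1}$ on each line. This is a fractional cover. By Lemma~\ref{myerson} and \eqref{pay}, its weight is at most $\OPT$. So Lemma~\ref{local} gives a fractional cover $z$ of weight at most $(1+\e)\OPT$. Any entry of $z$ can be computed in the stated time, by exploring its neighborhood with the oracle and simulating the algorithm there.

For $c$ on a line $L$ of $i$, put $X_{c,i}=\sum_{\theta\ge c_i}z_{L,\theta}$. If $i$ is not anchored at $c$, put $X_{c,i}=1$. Then $\min(X_c,1)$ is a fractional cover of $J$. Lemma~4.1 of~\cite{MS} states that, given an LP-relative $\rho$-approximation algorithm and a fractional solution $x\le1$, one can efficiently compute a distribution over feasible allocations with marginals $\min(\rho x,1)$. We thus obtain $\lambda_c$ with marginals $\tilde x_c=\min(\rho X_c,1)$.

On each line, $\tilde x$ is nonincreasing, and we pay
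\[
P^j(\tilde x)\le\rho P^j(X)=\rho\sum_{l\ge j}\theta_lz_{L,\theta_l}.
\]
This is a solution to \eqref{P} whose value is at most $\rho$ times the weight of $z$. Apply Theorem~\ref{extend}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{local}}\label{app}

We prove the ratio $1+O(\e)$; rescaling $\e$ gives the lemma. Take all sets of weight zero and delete the elements they cover. Let $F$ be the optimal fractional value, and let $a_e$ be the least weight of a set containing $e$. Discard every set $S$ with $w_S>\sum_{e\in S}a_e$. This does not change $F$, and it keeps the cheapest set of each element. For an optimal $z^*$ we have $a_e\le\sum_{S\ni e}w_Sz^*_S$. Hence $\sum_ea_e\le\Delta F$, and so $\sum_Sw_S\le\Delta^2F$.

\paragraph{The algorithm.}
Let $N=\lceil(1+\ln\Delta)/\e^2\rceil$. Start with $z_S=\Delta^{-2}$, which has weight at most $F$. Write $L_e=\sum_{S\ni e}z_S$. Put $\psi(L)=(1+\e)^{-\lfloor L\rfloor}$ for $L<N$, and $\psi(L)=0$ for $L\ge N$.

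The algorithm runs in phases, with $\mu=\Delta^{-1},\Delta^{-1}(1+\e),\Delta^{-1}(1+\e)^2,\dots$. The last phase is the first one with $\mu\ge(1+\e)^N$. Each phase has $T=\lceil\log_{1+1/N}(N\Delta^2)\rceil$ rounds. In a round, each element computes $y_e=\mu a_e\psi(L_e)$. A set is \emph{active} if $\sum_{e\in S}y_e\ge w_S$, and every active set multiplies $z_S$ by $1+1/N$. The output is $z/N$. There are $O(N)$ phases, and therefore $O(N^2\log(N\Delta))$ rounds.

\paragraph{Feasibility.}
Within a phase, $y$ does not increase. A set that is active at the end of a phase was thus active in all $T$ rounds, and has $z_S\ge N$. But then $y_e=0$ for all its elements, a contradiction. So no set is active at the end of a phase. After the last phase, an element with $L_e<N$ would have $y_e\ge a_e$, which would make its cheapest set active. Hence $z/N$ is a fractional cover.

\paragraph{Cost.}
At the end of each phase, $y$ is feasible for the dual LP, so $\sum_ey_e\le F$. The same bound holds at the start of the first phase. Hence $\sum_ey_e\le(1+\e)F$ at all times.

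Let $\phi(L)=\int_L^\infty(1+\e)^{-\lfloor u\rfloor}\,du$ for $L<N$, and $\phi(L)=0$ otherwise. Let $\Phi=\sum_ea_e\phi(L_e)$ and $B=(1+\e)^2F/\e$. Since $\phi\le\frac{1+\e}{\e}\psi$, we always have $\mu\Phi\le B$, and initially $\Phi\le\Delta B$. Also $\mu\le\Lambda:=(1+\e)^{N+1}$.

Consider a round that changes $L_e$ to $L'_e$ and $\Phi$ to $\Phi'$. If $y_e>0$, then $L'_e-L_e\le L_e/N<1$, and so $\psi(L_e)(L'_e-L_e)\le(1+\e)(\phi(L_e)-\phi(L'_e))$. Only active sets grow, so the weight added in the round is at most
\[
\sum_ey_e(L'_e-L_e)\le(1+\e)\,\mu\,(\Phi-\Phi')\le(1+\e)\int_{\Phi'}^{\Phi}\min(\Lambda,B/u)\,du.
\]
Summing over all rounds, the final weight of $z$ is at most
\[
F+(1+\e)\int_0^{\Delta B}\min(\Lambda,B/u)\,du\le F+(1+\e)B\bigl(1+\ln\Delta+(N+1)\e\bigr)=(1+O(\e))\,NF.\qquad\qed
\]

\end{document}
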